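# Covariant Vortices in Superconducting–Superfluid–Normal Fluid Mixtures with Arbitrary Equation of State

Claude

*Autonomous unpublished manuscript*

**Abstract.** The energy and tension of quantized vortices are obtained for a relativistic mixture of superconductors, superfluids and normal fluids with an arbitrary stable equation of state. Both are expressed by the entrainment matrix and its derivatives along charge-neutral states. The error bound holds for any arrangement of parallel vortices and is uniform in the size of the system. The "rotation energy cancellation lemma" of incompressible and stiff models is shown to hold in general at first order in the rotation rate, and to fail at second order. We calculate the second-order coefficient for a flux tube in any mixture. It is nonzero even in the stiff case, once the normal fluids obey their equation of motion. We also bound the number of flux tubes that entrainment can create around a neutron vortex, and discuss applications to neutron star matter.

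## I. Introduction

This paper concerns straight vortices in a compressible mixture of interacting superfluids and normal fluids, any of which may be charged. The main example is the outer core of a neutron star, where the sound speeds are well below the speed of light and the entrainment coefficients vary with density.

Prix [1] calculated the energy of an axisymmetric vortex in such a mixture for a "stiff" equation of state, meaning a constant entrainment matrix. He found that the energy equals the tension and splits into a global and a magnetic part. He also found that it does not depend on the rotation rate $\Omega$ of the normal fluids, extending a Newtonian lemma of Carter, Prix and Langlois [2]. Both papers left compressibility open. Reference [1] also left open the proton vortex clusters proposed in [3].

Compressible relativistic vortices were treated by Carter and Langlois [4], but only for one uncharged superfluid and its thermal component. For charged mixtures, later work uses the linear London equations. Glampedakis, Andersson and Samuelsson [5] recovered the cancellation in Newtonian neutron star matter. Gusakov and Dommes [6] built London vortex energies into relativistic hydrodynamics, and related their density dependence to buoyancy [7]. Babaev and Svistunov [8] showed that rotation acts on a Newtonian superconductor like an applied magnetic field.

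Here we remove the stiffness assumption and impose the equations of motion of all the normal fluids. To our knowledge the following three results are new:

1. the energy and tension for any stable equation of state, with a uniform error bound that needs no axial symmetry;
2. the explicit second-order violation of the cancellation lemma;
3. a bound on vortex clusters in the nonlinear theory.

The stability inequalities that we use are of the kind discussed in [9,10]. The mathematical tools are standard: monotonicity, the maximum principle and fixed point theorems [11].

Section II gives a variational description of equilibrium. Section III derives the energy and tension, Sec. IV treats rotation, and Sec. V treats clusters. Section VI contains checks and applications.

## II. Equilibrium of a general mixture

### A. The pressure function

We work in flat spacetime, in Gaussian units with $c=1$. Indices $X,Y$ label all constituents, $\Upsilon,\Psi$ the superfluids, and $A,B$ the normal fluids, which may include the entropy. In Carter's formalism [12], a generalized pressure $\mathcal P$ determines the currents and stress–energy through

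$$d\mathcal P=-n_X^\alpha\,d\mu^X_\alpha,\qquad T^\alpha{}_\beta=n_X^\alpha\mu^X_\beta+\mathcal P\delta^\alpha_\beta+T^\alpha_{{\rm em}\,\beta}. \tag{1}$$

The canonical momenta are $\pi^X_\alpha=\mu^X_\alpha+e^XA_\alpha$. We assume that at least one superfluid is charged. If no constituent is charged, the electromagnetic terms below are simply omitted.

The mixture fills a cylinder of radius $R$, with no dependence on $z$ and no flow along it. The normal currents are parallel to the Killing vector $v=\partial_t+\Omega\partial_\varphi$, where $|\Omega|R<1$. The configuration is invariant under $v$, but need not be axisymmetric.

The equation of motion of a normal fluid is $v^\alpha\nabla_{[\alpha}\pi^A_{\beta]}=0$. The superfluids obey the same relation, since their vorticity is confined to cores that we take to corotate. By Cartan's formula, every $\bar\mu^X\equiv-v^\alpha\pi^X_\alpha$ is then constant. The chemical potentials in the normal frame are

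$$\mu^X=\gamma\,(\bar\mu^X-e^XV),\qquad V=-v^\alpha A_\alpha,\qquad \gamma=(1-\Omega^2r^2)^{-1/2}. \tag{2}$$

Let $\mathbf w^\Upsilon$ and $\mathbf j_\Upsilon$ be the parts of the superfluid momenta and currents orthogonal to $v$. The normal currents have no such part, so $\mathcal P$ is stationary with respect to the orthogonal parts of the normal momenta. Eliminating these leaves a function $P(\mu^X,\mathbf w^\Upsilon)$ with

$$dP=n_X\,d\mu^X-\mathbf j_\Upsilon\cdot d\mathbf w^\Upsilon . \tag{3}$$

This is the equation of state. It may be any smooth function of the $\mu^X$ and the products $\mathbf w^\Upsilon\cdot\mathbf w^\Psi$. At $\mathbf w=0$ it defines two matrices,

$$\chi_{XY}=\frac{\partial n_X}{\partial\mu^Y},\qquad \mathbf j_\Upsilon=S_{\Upsilon\Psi}(\mu)\,\mathbf w^\Psi+O(w^3). \tag{4}$$

We write $\chi(a,b)$ and $S(a,b)$ for the bilinear forms. The form $S$ acts on superfluid components only, and includes the scalar product when its arguments are spatial vectors. For a constituent vector $h$ we put $\partial_h=h^X\partial/\partial\mu^X$ and $S_h=\partial_hS$.

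In the stiff model of [1], $\chi$ is the constant entrainment matrix $K$, and $S$ is the constant "mongrel" matrix defined by

$$K(a,b)=S(a,b)+K_{AB}\hat a^A\hat b^B,\qquad \hat a^A=a^A+M^A_\Upsilon a^\Upsilon,\qquad K_{AB}M^B_\Upsilon=K_{A\Upsilon}. \tag{5}$$

### B. The variational principle

Write the spatial canonical momenta as $\mathbf p^\Upsilon+\nabla\theta^\Upsilon$, with $\theta^\Upsilon$ single-valued. The vorticity $\omega^\Upsilon=\operatorname{curl}\mathbf p^\Upsilon$ is a prescribed smooth function supported in the union $\mathcal C$ of the cores. Its integral over a core with winding numbers $N^\Upsilon$ is $2\pi\hbar N^\Upsilon$.

We call a core *hydrodynamic* if $P$ also applies inside it, as in [1]. More generally, $P$ may be replaced in $\mathcal C$ by another pressure function depending on position. This allows for normal matter and for the loss of condensation energy.

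All integrals are over the cross-section. With $\mathbf B=B\hat{\mathbf z}$, $\mathbf v=\Omega\hat{\mathbf z}\times\mathbf x$ and $\mathbf E=-\nabla V-\mathbf v\times\mathbf B$, define

$$G[V,\mathbf A,\theta]=\int\Big(-P+\frac{B^2-E^2}{8\pi}\Big)=-\int T^{zz}. \tag{6}$$

Inserting $\mu^X_t=-(\bar\mu^X-e^XV)-v^i\mu^X_i$ in (1) gives

$$\begin{aligned}-dG=\int\Big[&\,n_X^t(d\bar\mu^X-e^XdV)-(n^i_\Upsilon-n^t_\Upsilon v^i)(\partial_id\theta^\Upsilon-e^\Upsilon dA_i)\\&-\frac{\mathbf E\cdot\nabla dV+(\mathbf B-\mathbf v\times\mathbf E)\cdot d\mathbf B}{4\pi}+T^{0i}dv^i\Big].\end{aligned} \tag{7}$$

Stationarity in $V$, $\mathbf A$ and $\theta$ gives Maxwell's equations and the conservation of the superfluid currents. It also gives the wall conditions $E_r=B=0$ and no radial flow. The stationary points are therefore the equilibria of a neutral cylinder in zero applied field. On them,

$$dG=-\mathcal N_X\,d\bar\mu^X-J\,d\Omega,$$

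where $\mathcal N_X$ and $J$ are the particle numbers and angular momentum per unit length.

From (1) we also have $T^{00}+T^{zz}=-n^t_X\mu^X_t+E^2/4\pi$. Use $E^2=-\mathbf E\cdot\nabla V+\mathbf v\cdot(\mathbf E\times\mathbf B)$ and Gauss's law. The integral of this expression is then $\bar\mu^X\mathcal N_X+\Omega J$.

### C. The reference state

Let $\delta$ denote the excess over the vortex-free equilibrium with the same $\bar\mu^X$ and $\Omega$. The tension $\mathcal T=-\delta\int T^{zz}$ and the energy $U=\delta\int T^{00}$ satisfy

$$\mathcal T=\delta G,\qquad U=\mathcal T+\bar\mu^X\delta\mathcal N_X+\Omega\,\delta J. \tag{8}$$

Along a differentiable family of equilibria, $\delta\mathcal N_X=-\partial\mathcal T/\partial\bar\mu^X$ and $\delta J=-\partial\mathcal T/\partial\Omega$. These are the usual Gibbs relations for a defect.

A shift of $\bar\mu$ along $e$ can be absorbed in $V$. We use it to make the uniform state $\mu=\bar\mu$, $\mathbf w=0$ electrically neutral. Its pressure and densities are $\bar P$ and $\bar n_X$, and from now on $\chi$ and $S$ are evaluated there. The London and Debye lengths are given by

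$$\ell^{-2}=4\pi S(e,e),\qquad \lambda^{-2}=4\pi\chi(e,e). \tag{9}$$

We call $h$ a *neutral direction* if $\chi(e,h)=0$.

## III. The vortex energy and tension

In this section $\Omega=0$, so that $\mathbf w^\Upsilon=\mathbf p^\Upsilon+\nabla\theta^\Upsilon-e^\Upsilon\mathbf A$. We put $\nu^X=-e^XV$.

### A. Assumptions and the London problem

Our assumption on the equation of state is stability. On some range $\mathcal K=\{|\nu|\le\nu_*,\ |w|\le w_*\}$ we require

$$\partial_e^2P\ge c_0|e|^2,\qquad -\frac{\partial^2P}{\partial\mathbf w\,\partial\mathbf w}\ge c_0\mathbb 1,\qquad c_0>0. \tag{10}$$

We compare the exact equilibrium with the London solution $(\mathbf w_0,B_0)$, which has the same vorticity and attains

$$\mathcal T_0=\min_{\theta,\mathbf A}\int\Big[\tfrac12S(\mathbf w,\mathbf w)+\frac{B^2}{8\pi}\Big]. \tag{11}$$

Following [1], split each superfluid vector into $a_\parallel=e\,S(e,a)/S(e,e)$ and $a_\perp=a-a_\parallel$, and write $\omega_\parallel=e\phi$. The two parts of (11) decouple, and

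$$\mathbf w_0=(\nabla\psi+e\,\ell^2\nabla B_0)\times\hat{\mathbf z},\qquad -\nabla^2\psi=\omega_\perp,\qquad B_0-\ell^2\nabla^2B_0=\phi, \tag{12}$$

with $\psi=B_0=0$ on the wall. Let $\mathcal G_\ell>0$ be the Dirichlet Green function of $\ell^{-2}-\nabla^2$. Then

$$\mathcal T_0=\tfrac12\iint\big[S(\omega_\perp,\omega'_\perp)\,\mathcal G_\infty+S(\omega_\parallel,\omega'_\parallel)\,\mathcal G_\ell\big]\equiv\mathcal T_\perp+\mathcal T_\parallel , \tag{13}$$

where $\omega'$ is evaluated at the second point.

We call an equilibrium *regular* if two conditions hold:

- outside the cores, $(\nu,\mathbf w)$ and $(0,\mathbf w_0)$ lie in $\mathcal K$;
- inside the cores, $\nu,\mathbf w,\mathbf w_0,n_X,\mathbf j_\Upsilon$ and $P$ obey a fixed bound.

The constants $C$, and those implied by $O(\cdot)$, may depend on this bound, on the equation of state, on $e/|e|$ and on $h$. They do not depend on $R$, on the size of the charges, or on the number and positions of the vortices. Errors will be measured by

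$$\mathcal R=\int|\mathbf w_0|^4+\operatorname{area}(\mathcal C).$$

### B. Comparison with the exact solution

Call any pair $(\mathbf W,b)=(\nabla\vartheta-e\,\mathbf a,\ \operatorname{curl}\mathbf a)$ a *variation*. By (7), for every variation,

$$\int\Big(\mathbf j_\Upsilon\cdot\mathbf W^\Upsilon+\frac{Bb}{4\pi}\Big)=0,\qquad\text{and also}\qquad\int\Big(n_X\nu^X+\frac{|\nabla V|^2}{4\pi}\Big)=0. \tag{14}$$

The London solution obeys the first equation with $\mathbf j=S\mathbf w_0$. The difference $(\hat{\mathbf w},\hat B)=(\mathbf w-\mathbf w_0,B-B_0)$ is itself a variation.

The function $P$ is even in $\mathbf w$, and $\bar n_X\nu^X=0$. For a neutral direction $h$, Taylor's formula therefore gives, outside the cores,

$$\begin{aligned}\mathbf j-S\mathbf w&=O(|\nu||w|+|w|^3),\\ \bar P-P-\tfrac12S(\mathbf w,\mathbf w)&=O(|\nu|^2+|w|^4),\\ h^X(n_X-\bar n_X)+\tfrac12S_h(\mathbf w,\mathbf w)&=O(|\nu|^2+|w|^4).\end{aligned} \tag{15}$$

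Inside the cores the left sides are bounded.

**The fields.** Integrate the Hessian of $P$ along the segment from $(0,\mathbf w_0)$ to $(\nu,\mathbf w)$. In the following combination the mixed derivatives cancel, so (10) gives

$$[n-n(0,\mathbf w_0)]\cdot\nu+[\mathbf j-\mathbf j(0,\mathbf w_0)]\cdot\hat{\mathbf w}\ \ge\ c_0(|\nu|^2+|\hat w|^2). \tag{16}$$

The left side equals

$$n\cdot\nu+(\mathbf j-S\mathbf w_0)\cdot\hat{\mathbf w}+O(|w_0|^2|\nu|+|w_0|^3|\hat w|).$$

Inside the cores the resulting inequality holds up to a bounded term. By (14), the first two terms integrate to $-\int(|\nabla V|^2+\hat B^2)/4\pi$. Young's inequality then yields

$$\int\big(|\nu|^2+|\hat w|^2+|\nabla V|^2+\hat B^2\big)\le C\mathcal R. \tag{17}$$

Since $\hat{\mathbf w}$ is bounded, it follows that $\int|w|^4\le C\mathcal R$.

**The tension.** Equations (6), (15) and (17) give

$$\mathcal T=\int\big[\tfrac12S(\mathbf w,\mathbf w)+B^2/8\pi\big]+O(\mathcal R).$$

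Because $(\mathbf w_0,B_0)$ minimizes (11), this integral is $\mathcal T_0$ plus a quadratic form in $(\hat{\mathbf w},\hat B)$. By (17) that form is $O(\mathcal R)$.

**The particle numbers.** Equations (15) and (17) give

$$h^X\delta\mathcal N_X=-\tfrac12\int S_h(\mathbf w_0,\mathbf w_0)-\int S_h(\mathbf w_0,\hat{\mathbf w})+O(\mathcal R).$$

The first term is $-\partial_h\mathcal T_0$, by stationarity of (11). For the second, note that $(\dot{\mathbf w},\dot B)=\partial_h(\mathbf w_0,B_0)$ is a variation. Differentiate the London equation and test it with $(\hat{\mathbf w},\hat B)$. Then test the difference of the exact and London equations with $(\dot{\mathbf w},\dot B)$. These two steps give

$$\int S_h(\mathbf w_0,\hat{\mathbf w})=-\int\Big[S(\dot{\mathbf w},\hat{\mathbf w})+\frac{\dot B\hat B}{4\pi}\Big]=\int(\mathbf j-S\mathbf w)\cdot\dot{\mathbf w}. \tag{18}$$

By (15), (17) and Young's inequality, this is $O(\mathcal R_h)$, where $\mathcal R_h=\mathcal R+\int|\partial_h\mathbf w_0|^4$.

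Finally, $e^X\delta\mathcal N_X=0$ exactly. We may thus replace $\bar\mu$ in (8) by the neutral direction $\bar\mu-\sigma e$, with $\sigma=\chi(e,\bar\mu)/\chi(e,e)$. This proves the first result.

**Compressible energy lemma.** *For every regular equilibrium and every neutral direction $h$,*

$$\mathcal T=\mathcal T_0+O(\mathcal R),\qquad h^X\delta\mathcal N_X=-\partial_h\mathcal T_0+O(\mathcal R_h). \tag{19}$$

*In particular,*

$$U=(1-D)\,\mathcal T_0+O(\mathcal R_{\bar\mu-\sigma e}),\qquad D=(\bar\mu^X-\sigma e^X)\frac{\partial}{\partial\mu^X}. \tag{20}$$

If the cores are hydrodynamic and the fields lie in $\mathcal K$ everywhere, the core area can be omitted from $\mathcal R$.

The lemma also settles the dependence on the reference state, which was postponed in [1]. Suppose that $\chi$ is invertible, and compare instead with the uniform state having the same particle numbers as the vortex state. Its densities are $\bar n+\delta\mathcal N/\pi R^2$. Up to $O(|\delta\mathcal N|^2/R^2)$, its energy is larger by $\bar\mu\cdot\delta\mathcal N$, and its integrated pressure by $(\chi^{-1}\bar n)\cdot\delta\mathcal N$. The direction $\chi^{-1}\bar n$ is neutral. With that additional error, the energy and tension at equal particle numbers are therefore

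$$U'\simeq\mathcal T_0,\qquad \mathcal T'\simeq(1-D')\,\mathcal T_0,\qquad D'=\bar n_X\frac{\partial}{\partial n_X}. \tag{21}$$

### C. A single vortex

Take an axisymmetric vortex with fixed winding numbers and core radius $\xi$, where $|\omega|\le C\hbar/\xi^2$ and $\xi\le\ell\le R$. Write the azimuthal component of $\mathbf p$ as $p=\hbar N(r)/r$, and put $f=\hbar S(e,N(r))/S(e,e)$. The London potential $A=A_\varphi$ obeys

$$A-\ell^2r\,(A'/r)'=f,\qquad A(0)=A'(R)=0. \tag{22}$$

Positive constants and positive multiples of $r$ serve as barriers for this equation. Since $|e||f|\le C\hbar\min(1,r/\xi)$, the same bound holds for $|e||A|$. The derivative $\partial_hA$ obeys (22) with source $\partial_hf+(A-f)\,\partial_h\ln\ell^2$, so it too satisfies this bound. Hence

$$|w_0|+|\partial_hw_0|\le \frac{C\hbar}{\max(r,\xi)},\qquad \mathcal R_h\le C\Big(\xi^2+\frac{\hbar^4}{\xi^2}\Big).$$

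The angular average of $2\pi\mathcal G_\infty$ is $\ln(R/r_>)$. That of $2\pi\mathcal G_\ell$ is

$$K_0(r_>/\ell)I_0(r_</\ell)-I_0(r/\ell)I_0(r'/\ell)\frac{K_0(R/\ell)}{I_0(R/\ell)}.$$

For $r,r'\le\xi$ this equals $\ln(\ell/r_>)+O(1)$, and its derivative with respect to $\ln\ell$ is $O(1)$. Inserting these in (13), (19) and (20) gives

$$\begin{aligned}\mathcal T&=\pi\hbar^2\Big[S_\perp\ln\frac R\xi+S_\parallel\ln\frac\ell\xi\Big]+O(1),\\ U&=\pi\hbar^2\Big[(S_\perp-DS_\perp)\ln\frac R\xi+(S_\parallel-DS_\parallel)\ln\frac\ell\xi\Big]+O(1),\end{aligned} \tag{23}$$

where

$$S_\parallel=\frac{S(e,N)^2}{S(e,e)},\qquad S_\perp=S(N,N)-S_\parallel.$$

Here $O(1)$ is bounded by $C(\hbar^2+\xi^2+\hbar^4/\xi^2)$, independently of $\ell$ and $R$. For constant $S$, both lines reduce to the formula of [1].

It remains to show that regular vortices exist uniformly in $\ell$ and $R$. Take a hydrodynamic core with $|p|\le\epsilon_0$, and put $a=A_\varphi/r$. In terms of the electric charge and current densities $\rho$ and $j$, the exact equations are

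$$-\nabla^2V=4\pi\rho,\qquad (r^{-2}-\nabla^2)a=4\pi j,\qquad V'(R)=(ra)'(R)=a(0)=0.$$

Consider the box $|e||V|\le\epsilon_1$, $|e||a|\le\epsilon_1$, with $\epsilon_0\le\epsilon_1$. There,

$$\rho=-\chi(e,e)V+|e|\,O(\epsilon_1^2),\qquad j=-S(e,e)\,a+|e|\,O(\epsilon_0+\epsilon_1^2).$$

Choose $\epsilon_1$ small, and then $\epsilon_0/\epsilon_1$ small. On the respective faces of the box, $\rho$ and $j$ then have signs opposite to $V$ and $a$. For large $k$, the functions $kV+4\pi\rho$ and $ka+4\pi j$ increase with $V$ and $a$ respectively, so they are bounded by $k\epsilon_1/|e|$. By the maximum principle, the compact map

$$(V,a)\mapsto\Big((k-\nabla^2)^{-1}(kV+4\pi\rho),\ (k+r^{-2}-\nabla^2)^{-1}(ka+4\pi j)\Big)$$

preserves the set of continuous functions with values in the box. Schauder's theorem gives an equilibrium in $\mathcal K$. The threshold $\epsilon_0$ is independent of $R$ and $|e|$.

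## IV. The effect of rotation

### A. First order

In [1] the vortex displaces no particles. The quantity that generalizes its energy is therefore the *net energy*

$$\mathcal E\equiv U-\bar\mu^X\delta\mathcal N_X=\mathcal T-\Omega\frac{\partial\mathcal T}{\partial\Omega},\qquad\text{for which}\qquad\frac{\partial\mathcal E}{\partial\Omega}=\Omega\,\frac{\partial\,\delta J}{\partial\Omega}. \tag{24}$$

Along any smooth family of equilibria, $\mathcal E$ has no term linear in $\Omega$. This holds for every equation of state, core and arrangement of vortices. The cancellation is exact if and only if $\delta J$ is independent of $\Omega$.

For an axisymmetric equilibrium with a hydrodynamic core, lying in the interior of $\mathcal K$, smoothness near $\Omega=0$ is automatic. With the signs used in (16), the linearized radial equations have a coercive bilinear form. They are thus invertible, and the implicit function theorem applies at each $R$.

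The tension, in contrast, does change at first order. With a single superfluid at $\Omega=0$, its particle current is $\nabla B\times\hat{\mathbf z}/4\pi e$, and $\mathbf E=\nabla\mu/e$. The momentum density $\mu\mathbf j+\mathbf E\times\mathbf B/4\pi$ is then $\nabla(\mu B)\times\hat{\mathbf z}/4\pi e$. Integration by parts gives the exact relation

$$-\frac{\partial\mathcal T}{\partial\Omega}\Big|_{\Omega=0}=\delta J=\frac1{2\pi e}\int\mu B. \tag{25}$$

### B. Second order

We return to an arbitrary mixture and consider a *flux tube*, meaning a vortex with $\omega^\Upsilon=e^\Upsilon\phi(r)$. Its core is hydrodynamic, with a fixed smooth profile scaled to radius $\xi$, and $\int\phi=\Phi$. Put $f=\int_0^r\phi\,r\,dr$. Projecting the momenta orthogonally to $v$ gives the exact azimuthal superflow and radial electric field,

$$w^\Upsilon=\frac{e^\Upsilon(f-A_\varphi)}{\gamma r}-\Omega r\mu^\Upsilon,\qquad E=-V'-\Omega rB. \tag{26}$$

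We expand in $\Omega$ and $\Phi$, counting both as first order. By time reversal, $A_\varphi$ contains only odd orders, while $V$ and $G$ contain only even orders.

Write $\bar\mu^\Upsilon=\kappa e^\Upsilon+\mu_\perp^\Upsilon$, with $\kappa=S(e,\bar\mu)/S(e,e)$. The first-order fields obey $S(e,w)=-B'/4\pi$ and $B(R)=0$. Apart from a surface layer of thickness $\ell$, they are

$$B=B_L+\tilde B,\qquad w=-\ell^2\tilde B'\,e-\Omega r\mu_\perp,\qquad B_L=-2\kappa\Omega, \tag{27}$$

where $\tilde B-\ell^2\nabla^2\tilde B=\phi$. Here $B_L$ is the London field found in [1]. The $\Omega\Phi$ term of $G$ is $\int B_L\tilde B/4\pi=B_L\Phi/4\pi$.

At fourth order in $G$, the third-order part of $A_\varphi$ drops out by stationarity. The fourth-order part of $V$ drops out by neutrality. From here on, $w$ and $B$ denote the first-order fields and $V$ the second-order potential. Equations (2) and (26) give

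$$\mu^{(2)}=\tfrac12\Omega^2r^2\bar\mu-eV,\qquad w^{(3)}=-\tfrac12\Omega^2r^2w-\Omega^3r^3\bar\mu+\Omega r\,eV.$$

Let $Q(w,w,w,w)/24$, with $Q$ symmetric, be the quartic term of $-P$ for azimuthal flow. Up to a field-independent term, the fourth-order integrand of (6) is

$$-\tfrac12\chi(\mu^{(2)},\mu^{(2)})+\tfrac12S_{\mu^{(2)}}(w,w)+S(w,w^{(3)})+\frac{Q(w,w,w,w)}{24}-\frac{(V'+\Omega rB)^2}{8\pi}.$$

Two of its terms linear in $V$ combine to $-\Omega r(BV)'/4\pi$, whose integral is $\Omega\int BV/2\pi$. The whole dependence on $V$ is therefore

$$\int\Big[sV-\frac{V'^2+V^2/\lambda^2}{8\pi}\Big],\qquad s=\tfrac12\Omega^2r^2\chi(e,\bar\mu)-\tfrac12S_e(w,w)+\frac{\Omega B}{2\pi}.$$

It is stationary when $(\lambda^{-2}-\nabla^2)V=4\pi s$ and $V'(R)=0$. Omitting terms of order $\Omega^4$ and $\Omega^3\Phi$ that do not involve $V$, we obtain

$$G^{(4)}=\int\Big\{\Omega^2r^2\Big[\tfrac14S_{\bar\mu}(w,w)-\tfrac12S(w,w)-\frac{B^2}{8\pi}\Big]+\frac{Q(w,w,w,w)}{24}+\tfrac12sV\Big\}. \tag{28}$$

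Every $\Omega^2\Phi^2$ term contains two factors built from $\tilde B$. These decay exponentially, as does the kernel of $(\lambda^{-2}-\nabla^2)^{-1}$, while the other factors grow at most polynomially. The wall contributions thus vanish as $R\to\infty$, and we may use (27) in the whole plane.

Define the material constants

$$\begin{gathered}y=\frac{\ell^2}{\lambda^2},\qquad \beta=\frac{S_e(e,\mu_\perp)}{S(e,e)},\qquad \eta=\frac{S_e(e,e)}{S(e,e)},\qquad \sigma_1=\frac{\chi(e,\bar\mu)-S_e(\mu_\perp,\mu_\perp)}{\chi(e,e)},\\ \Gamma=\frac{S_{\bar\mu}(e,e)+Q(e,e,\mu_\perp,\mu_\perp)}{S(e,e)}-\sigma_1\eta .\end{gathered} \tag{29}$$

The parts of $s$ of degree $0$, $1$ and $2$ in $\Phi$ are

$$s_0=\tfrac12\sigma_1\chi(e,e)\Omega^2r^2-\frac{\kappa\Omega^2}{\pi},\qquad s_1=\frac\Omega{2\pi}\big(\tilde B-\tfrac12\beta r\tilde B'\big),\qquad s_2=-\frac{\eta\,\ell^2\tilde B'^2}{8\pi}.$$

The source $s_0$ generates the potential $\Omega^2[\tfrac12\sigma_1r^2+2\lambda^2(\sigma_1-2\kappa)]$. The $\Omega^2\Phi^2$ part of (28) is consequently

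$$\begin{aligned}&\frac{\Omega^2}{8\pi}\int r^2\big[(\tfrac12\Gamma-1)\ell^2\tilde B'^2-\tilde B^2\big]+2\pi\int s_1(\lambda^{-2}-\nabla^2)^{-1}s_1\\&\qquad+2\eta\lambda^2\Omega^2(2\kappa-\sigma_1)\int\frac{\ell^2\tilde B'^2}{8\pi}.\end{aligned} \tag{30}$$

The Fourier transform of $\tilde B$ is $\Phi F(k\xi)/(1+q)$, where $q=k^2\ell^2$, $F$ decreases rapidly and $F(0)=1$. The last integral in (30) equals $(\Phi/4\pi\ell)^2\Lambda$, with

$$\Lambda=\tfrac12\int_0^\infty\frac{F^2q\,dq}{(1+q)^2}=\ln\frac\ell\xi+O(1).$$

In the other integrals, dominated convergence lets us set $F=1$ as $\xi/\ell\to0$. The transform of $-r\tilde B'$ then becomes $2\Phi/(1+q)^2$. Plancherel's formula gives

$$\int r^2\ell^2\tilde B'^2=\frac{\Phi^2}{3\pi},\qquad \int r^2\tilde B^2=\frac{\Phi^2}{6\pi},\qquad 2\pi\int s_1(\lambda^{-2}-\nabla^2)^{-1}s_1=\frac{\Omega^2\Phi^2}{8\pi^2}\,g(y,\beta),$$

where

$$g(y,\beta)=\int_0^\infty\frac{(1+q+\beta)^2\,dq}{(1+q)^4(y+q)}.$$

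Collecting terms and using (24), we obtain the second result.

**Rotation energy lemma.** *For any equation of state, the net vortex energy has no term linear in $\Omega$. For a flux tube, in the limit $R\to\infty$, the $\Omega\Phi$ term of the tension is $B_L\Phi/4\pi$. The $\Omega^2\Phi^2$ terms of the tension and net energy are*

$$\mathcal T^{(2,2)}=-\mathcal E^{(2,2)}=\frac{\Omega^2\Phi^2}{16\pi^2}\,[Z+o(1)], \tag{31}$$

*where $o(1)$ vanishes as $\xi/\ell\to0$, and*

$$Z=\frac\Gamma3-1+2g(y,\beta)+\frac{2\eta}{y}(2\kappa-\sigma_1)\Lambda. \tag{32}$$

The first-order shift of the tension is the relativistic, multiconstituent counterpart of the correspondence in [8].

### C. The stiff case

For a stiff mixture with positive definite $K$, the functional $G$ is exactly quadratic in the fields, $\bar\mu$ and $\Phi$. Equation (31) is then the whole $\Omega^2$ term. Also $\Gamma=\beta=\eta=0$, so for a thin core

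$$\mathcal E(\Omega)-\mathcal E(0)=\frac{\Omega^2\Phi^2}{16\pi^2}\Big[1-\frac{2(y-1-\ln y)}{(y-1)^2}\Big]+O(\Omega^3). \tag{33}$$

The bracket is $1-2g(y,0)$. It vanishes at $y=1$ and increases strictly with $y$.

By (5), $y=1+K_{AB}\hat e^A\hat e^B/S(e,e)$. If $\hat e=0$, then (5) and the neutrality condition $K(e,\bar\mu)=0$ force $\kappa=0$. Hence **the exact cancellation fails for a thin flux tube in every stiff mixture that has a London field.**

Comparing at equal particle numbers does not restore it. By quadraticity and time reversal,

$$\mathcal T=\Phi\,c_X(\Omega)\bar\mu^X+\Phi^2d(\Omega),$$

with $c_X$ odd and $d$ even. The excess of the Legendre transform $G+\bar\mu\cdot\mathcal N$ at fixed $\mathcal N$ is $\mathcal T+O(|\delta\mathcal N|^2/R^2)$. Here $\delta\mathcal N_X=-\Phi c_X$, and $\bar\mu$ takes its reference value, which is even in $\Omega$. As $R\to\infty$, the $\Omega^2$ term is therefore again that of $\Phi^2d$. Applying $1-\Omega\partial_\Omega$ reproduces (33).

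The difference from [1] arises as follows. There the vortex leaves the normal currents unchanged and has $A_t=0$. If $\tilde A$ is its contribution to $A_\varphi$, it changes $v^\alpha\pi^A_\alpha$ outside the core by

$$\Omega\,[\hat e^A\tilde A(r)-\hbar M^A_\Upsilon N^\Upsilon].$$

This is not constant when $\Omega\hat e^A\ne0$. The normal constituent must then be held in place by an additional stress, as in a rigid lattice. Freezing the normal densities removes the term $K_{AB}\hat e^A\hat e^B$ from $\chi(e,e)$. It gives $y=1$, and (33) recovers the cancellation found in [1].

## V. Vortex clusters

Let $\Omega=0$. Consider two equilibria with hydrodynamic cores, both lying in $\mathcal K$, the first of them regular. The second is obtained by adding flux tubes at arbitrary positions, so that $\omega_2=\omega_1+e\phi$. Choose $c_*\in(0,1]$ with $-\partial^2P/\partial\mathbf w\,\partial\mathbf w\ge c_*S$ on $\mathcal K$.

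By (10), $G$ is concave in $V$. Replacing $V_2$ by $V_1$ can therefore only lower $G_2$. Expanding the result about $\mathbf w_1$, and writing $\Delta$ for the difference of the two states, gives

$$\mathcal T_2-\mathcal T_1\ge\int\Big[\mathbf j_1\cdot\Delta\mathbf w+\frac{B_1\Delta B}{4\pi}\Big]+\int\Big[\frac{c_*}2S(\Delta\mathbf w,\Delta\mathbf w)+\frac{(\Delta B)^2}{8\pi}\Big].$$

The pair $(\Delta\mathbf w,\Delta B)$ is a variation plus $(e\,\mathbf s,0)$, where $\operatorname{curl}\mathbf s=\phi$. By (14), the first integral is $\int B_1\phi/4\pi$. By (11), the second is at least $c_*\tau_\phi$, where $\tau_\phi$ is the London energy of the added tubes alone.

Write $\phi=B_\phi-\ell^2\nabla^2B_\phi$ as in (12). Integration by parts and the Cauchy–Schwarz inequality then give

$$\mathcal T_2-\mathcal T_1\ge c_*\tau_\phi-2\sqrt{Y\tau_\phi},\qquad Y=\int\frac{\ell^2|\nabla B_1|^2+B_1^2}{8\pi}. \tag{34}$$

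For the first state, Ampère's law gives $|\nabla\hat B|=4\pi|e^\Upsilon(\mathbf j-S\mathbf w_0)_\Upsilon|$. Equations (15) and (17) thus imply

$$\sqrt Y\le\sqrt{\mathcal T_\parallel}+C\sqrt{\mathcal R}.$$

Suppose that there are $m$ added tubes of the same polarity, each with London self-energy at least $\tau$. Since $\mathcal G_\ell>0$, we have $\tau_\phi\ge m\tau$.

**Cluster lemma.** *The creation of these tubes can lower the grand potential only if*

$$m<\frac{4\big(\sqrt{\mathcal T_\parallel}+C\sqrt{\mathcal R}\big)^2}{c_*^2\,\tau}. \tag{35}$$

*When the first state is a single vortex, the numerator is bounded independently of $R$.*

The large energy $\mathcal T_\perp\propto\ln R$ of a neutron vortex is thus unavailable for creating flux tubes, whatever the equation of state.

## VI. Discussion of some applications

### A. Single uncharged superfluid

At zero temperature $S=n/\mu$. With sound speed $c_s$, this gives $D\ln S=c_s^{-2}-1$ and $D'\ln S=1-c_s^2$. To logarithmic accuracy, (21) and (23) become

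$$U=(2-c_s^{-2})\,\mathcal T,\qquad \mathcal T'=c_s^2\,U'.$$

The second relation is the result of Carter and Langlois [4].

### B. Charged superfluids without a normal component

If no normal fluid is present, $\Omega$ enters outside the core only through the gauge shift $\bar\mu\to\bar\mu+e\,\Omega\Phi/2\pi$. The coefficient $Z$ must then vanish, which tests (32).

Take $P=\sum_\Upsilon P_\Upsilon\big([(\mu^\Upsilon)^2-(w^\Upsilon)^2]^{1/2}\big)$ with arbitrary functions $P_\Upsilon$. All tensors are diagonal, with

$$S=n/\mu,\qquad \chi=S+\mu S',\qquad Q=-3S'/\mu.$$

Neutrality gives $\kappa=\sigma_1=0$, and (29) gives $\Gamma=-2\beta$ and $y=1+\beta$. Then $g=\tfrac12+\tfrac13\beta$, and indeed $Z=0$.

### C. Neutron star matter

For superfluid neutrons, superconducting protons and normal electrons, put $\alpha=S_{\rm np}/S_{\rm pp}$. Then

$$S_\perp=(N^{\rm n})^2(S_{\rm nn}-\alpha^2S_{\rm pp}),\qquad S_\parallel=(N^{\rm p}+\alpha N^{\rm n})^2S_{\rm pp}.$$

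The operator $D$ preserves both neutrality and $\beta$ equilibrium, and $D\mu^{\rm n}=\mu^{\rm n}$. For cold matter it therefore equals $c_{\rm eq}^{-2}\,d/d\ln n$ along the equilibrium sequence, where $n$ is the baryon density and $c_{\rm eq}$ the equilibrium sound speed. To logarithmic accuracy,

$$\frac U{\mathcal T}=1-\frac1{c_{\rm eq}^2}\frac{d\ln S_*}{d\ln n},\qquad \frac{\mathcal T'}{U'}=1-\frac{\partial\ln S_*}{\partial\ln n}\bigg|_{\text{composition}}. \tag{36}$$

Here $S_*=S_{\rm pp}$ for a proton flux tube, and $S_*=S_{\rm nn}-\alpha^2S_{\rm pp}$ for a neutron vortex with $R\to\infty$. Both ratios equal one in the stiff model, so compressibility changes them already at leading order. The rotational term (31), on the other hand, has relative size $Z\Omega^2\ell^2/\Lambda$. It decides the validity of the cancellation lemma but is negligible at pulsar rotation rates.

For a singly quantized neutron vortex and proton tubes with the same core profile, far from the wall, $\mathcal T_\parallel\simeq\alpha^2\tau$. In the stiff case (35) then becomes $m<4\alpha^2$, consistent with the entrainment threshold discussed by Babaev [13]. In general, within its hypotheses, (35) excludes the spontaneous formation of clusters that grow with the size of the vortex cell, such as those proposed in [3]. It does not exclude the binding of flux tubes that already exist, as found in Ginzburg–Landau calculations [14].

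Three limitations should be noted. The constant terms in (23) depend on the core and are not determined here. Existence has been proved for axisymmetric hydrodynamic cores, while for other configurations the bounds apply to any equilibrium meeting the stated hypotheses. Finally, (31) concerns flux tubes and, outside the stiff case, is the leading term of an expansion in $\Phi$.
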